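\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kq}[1]{kq\langle #1\rangle}
\newcommand{\et}{\eta_{\mathrm{top}}}
\newcommand{\hsum}{\widehat{\textstyle\bigoplus}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}

\title[The coefficients of $L$ from a split exact sequence]{A split exact sequence for a motivic analogue of the connective $K(1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kong and Quigley describing the $2$-complete homotopy groups of $L=\fib(\psi^3-1\colon kq\to kq)$ over algebraically closed fields and finite fields of characteristic not two, the $p$-adic rationals, the reals, and the rationals. No spectral sequence for $L$ is used. We show that $\psi^3$ is a scalar on suitable segments of a Postnikov tower for $kq$. It follows that the long exact sequence for $L$ splits, apart from one explicit family of extensions over $\Q$. This determines the groups, including all additive extensions.
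\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The image of $J$ is the simplest infinite pattern in the classical stable stems. At the prime two it can be read off from the long exact sequence for $\psi^3-1$ on $ko$. In motivic homotopy theory the role of $ko$ is played by the very effective cover $kq$ of Hermitian K-theory \cite{ARO}, on which Bachmann and Hopkins constructed an Adams operation \cite{BH}. The spectrum
\[L=\fib(\psi^3-1\colon kq\to kq)\]
approximates the $v_1$-periodic part of the motivic sphere. Its periodic counterpart is the $KGL/2$-local sphere \cite{BOQ}; see \cite{Morris} for a recent survey.

Belmont, Isaksen, and Kong computed $\pi_{**}L$ over $\mathbb C$ and $\R$ \cite{BIK}. Building on this, Kong and Quigley treated finite fields, $\Q_p$, and $\Q$ \cite[Thm.~A]{KQ}. Both papers run the effective slice spectral sequence for $L$. That requires the coefficients of $H\Z/2^n$, differentials which depend on the arithmetic of the field, higher differentials over $\R$ and $\Q$, and a search for hidden extensions.

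Both papers mention the long exact sequence as an alternative, but do not pursue it. To use it one needs the action of $\psi^3$ on the groups $\pi_{**}kq$ themselves, rather than on an associated graded, and one must then solve an extension problem. We show that a single fact about $\psi^3$ settles both points.

\subsection{Summary of results}

Write $G_{s,w}=\pi_{s,w}kq$ and $N_s=9^{\lceil s/4\rceil}-1$. Put
\[
D(a,b)=\begin{cases}\Z/2^a\oplus\Z/2^b&\text{if }a=b,\\ \Z/2^{\min(a,b)-1}\oplus\Z/2^{\max(a,b)+1}&\text{if }a\ne b.\end{cases}
\]

\begin{thmx}\label{A}
Let $F$ be an algebraically closed or finite field of characteristic not two, or one of $\Q_p$ \textup{(}$p$ any prime\textup{)}, $\R$, and $\Q$. Then
\[\pi^F_{s,w}L\cong\ker(\psi^3-1\mid G_{s,w})\oplus\coker(\psi^3-1\mid G_{s+1,w}),\]
with one exception. If $F=\Q$ and $(s,s-w)=(4i-1,4m-1)$ with $0\le i<2m$, then a summand $\Z/2^t\oplus\Z/2^n$ must be replaced by $D(t,n)$, where $t=\min(\nu(i)+3,\nu(m)+4)$ and $n=\nu(m)+3$. The resulting groups are as follows.
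\begin{enumerate}
\item For $F=\bar F$, $\F_q$, or $\Q_p$, they are $G_{s,w}[N_s]\oplus G_{s+1,w}/N_{s+1}$, where $G$ is given in Tables~\ref{T1} and~\ref{T2}.
\item For $F=\R$, they are listed in Section~\ref{LR}.
\item For $F=\Q$, they are listed in Section~\ref{LQ}.
\end{enumerate}
\end{thmx}

Bachmann \cite{Bac} constructed a tower of covers $\kq n$ which is analogous to the Whitehead tower of $ko$. By \cite{BH}, the map $\psi^3-1$ lifts to $\kq4$. The fact we add is the following.

\begin{thmx}\label{B}
The restriction of $\psi^3-9$ to $\kq1$ lifts to $\kq8$.
\end{thmx}

By Bott periodicity, the two statements show that $\psi^3$ acts in stem $s$ as $9^{\lceil s/4\rceil}$, up to classes of cohomological degree at least three. The same holds for maps out of Moore spectra, and this splits the long exact sequence. The error terms vanish over $\bar F$, $\F_q$, and $\Q_p$. Over $\Q$ they are detected by the real place.

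\begin{rem}
The scheme of the argument is classical; compare Milgram's use of the operations $\psi^3-9^i$ on $ko$ \cite{Mil} and Balderrama's computation of the $C_2$-equivariant $K(1)$-local sphere \cite{Bal}. Much of our material on $kq$ is also known. Kolderup, R\"ondigs, and {\O}stv{\ae}r \cite{KRO} identify the first differentials of Bachmann's tower. They use the tower to compute the Hermitian K-groups of $\Z$ and, up to extension, of fields of cohomological dimension at most two. Earlier calculations include \cite{Fri,BK,Hil}. We prove what we need, because the extensions matter here. Our comparison of $\Q$ with $\R$ follows Rognes and Weibel \cite{RW}. No result of \cite{BIK} or \cite{KQ} is used.
\end{rem}

\begin{rem}
Like \cite[Thm.~A]{KQ}, Theorem~\ref{A} concerns abelian groups. We do not recover the slice filtration on them. Over $\Q_2$, where \cite{KQ} gives an $E_\infty$-page, we also resolve the extensions.

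Our answer corrects some formulas in \cite{KQ}. For example, Section~5.2 there records the cokernel of $2^a$ on $\Z/2^b$, for $b>a$, as $\Z/2^{b-a}$ instead of $\Z/2^a$. Section~2.2 there treats $\pi_{**}^{\R}H\Z$ as a summand of $\pi_{**}^{\Q}H\Z$, although $H^{0,j}(\Q;\Z_2)=0$ for $j>0$. Thus $\pi_{0,-2}L$ has a free summand over $\R$ but is torsion over $\Q$.
\end{rem}

\subsection{Outline}

Section~\ref{S2} states the results we quote. Section~\ref{S3} identifies three $k$-invariants of the tower and proves Theorem~\ref{B}. Section~\ref{S4} computes $G_{**}$ with its Adams operation, and Section~\ref{S5} proves Theorem~\ref{A}. The tables are in Appendix~\ref{App}.

\subsection{Conventions}

\begin{enumerate}
\item Spectra and groups are $2$-completed, and $\Z$ denotes the $2$-adic integers. The symbol $\hsum$ denotes the derived completion of a direct sum. Sums over $p$ run over the odd primes.
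\item We write $\nu$ for the $2$-adic valuation, so that $\nu(9^i-1)=\nu(i)+3$. We set $\nu(0)=\infty$ and $\Z/2^\infty=\Z$. For a group $M$, the kernel of multiplication by $N$ is $M[N]$.
\item The field $F$ is one of those in Theorem~\ref{A}. It is \emph{nonreal} unless it is $\R$ or $\Q$.
\item To a bidegree $(s,w)$ we attach the coweight $c=s-w$ and the integers
\[i=\lceil s/4\rceil,\qquad s=8k+r\ \text{ with }-3\le r\le4,\qquad j=4k-w.\]
The \emph{main range} is $0\le4k<c$, and the \emph{Witt range} is $0\le c\le4k$. All other bidegrees have $c<0$ or $s\le-4$. Congruences between integers are modulo $4$ unless stated otherwise.
\item We write $\rho=[-1]$ and $\mathsf h=2+\rho\eta$. Since $\mathsf h\rho=\mathsf h\eta=0$, we have $(\rho\eta)^3=4\rho\eta$. The topological Hopf map is $\et\in\pi_{1,0}$.
\end{enumerate}

\section{Background}\label{S2}

This section collects the results that we take from the literature.

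\subsection{The spectrum $kq$ and its tower}

\begin{enumerate}
\item[(K1)] \cite[Thms.~16, 17]{Bac} There is a tower of spectra $\kq n$ over $\kq0=kq$, indexed by the integers $n\ge0$ congruent to $0,1,2,4$ modulo $8$. For even $n$, the stage $\kq n$ is the very effective cover $\tilde f_{n/2}KQ$. The Bott element $\beta\in G_{8,4}$ identifies $\Sigma^{8,4}\kq n$ with $\kq{n+8}$. The layers are
\[A_0=H\tilde\Z,\quad A_1=\Sigma^{1,0}H\Z/2,\quad A_2=\Sigma^{2,1}H\Z/2,\quad A_4=\Sigma^{4,2}H\Z,\]
and $A_{n+8}=\Sigma^{8,4}A_n$. The map $H\tilde\Z\to H\Z$ is an isomorphism on homotopy in nonzero coweights. In coweight zero it is $K^{MW}_*\to K^M_*$.
\item[(K2)] \cite[Thm.~3.1, Cor.~3.32]{BH} The operation $\psi^3$ is a ring map, compatible with the Adams operation on $KGL$. It satisfies
\[\psi^3\beta=u\beta,\qquad u=9(1+\mathsf h)^2=81+36\rho\eta.\]
The map $\psi^3-1$ lifts to a map $\varphi\colon kq\to\kq4$.
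\item[(K3)] \cite[Prop.~2.11]{ARO} The cofiber of $\eta$ on $kq$ is $kgl$. The cofiber of $v_1\in\pi_{2,1}kgl$ is $H\Z$.
\end{enumerate}

The tower exists before completion and is compatible with extension of our fields. The description of $H\tilde\Z$ survives completion, because $K_n^{MW}=K_n^M\times_{K_n^M/2}I^n$ and the power $I^n$ of the fundamental ideal has bounded torsion. In coweight zero, the unit of $kq$ induces an isomorphism on homotopy \cite{Morel}.

Write $kq[a,b]$ for the segment of the tower with layers $A_a,\dots,A_b$. A class in $\pi_{s,w}A_n$ has \emph{degree} $n-s$; this is its cohomological degree. An element of $G_{s,w}$ is \emph{high} if it lifts to $\kq n$ for some $n\ge s+3$.

\subsection{Motivic cohomology}\label{coh}

Write $H^{a,j}$ and $h^{a,j}$ for the motivic cohomology of $F$ with coefficients in $\Z$ and $\Z/2$. Then $h^{**}=h^*[\tau]$, where $h^a=K_a^M/2$ \cite{V2}. Put $B_q^j=\Z/(q^j-1)$ for $j\ge1$, and $B_q^j=0$ for $j\le0$. The following groups are standard \cite{RW}, \cite[Ch.~VI]{Wei}. We always have $H^{0,0}=\Z$, and groups not listed are zero.

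\begin{enumerate}
\item Over $\bar F$, we have $H^{**}=\Z[\tau]$.
\item Over $\F_q$, we have $H^{1,j}=B_q^j$ and $h^1=\F_2$. The class $\rho$ is nonzero exactly when $q\equiv3$.
\item Over $\Q_p$, let $q=p$ for odd $p$, and $q=3$ for $p=2$. Then $H^{2,j}=B_q^{j-1}$. For $j\ge1$, the group $H^{1,j}$ is the sum of $B_q^j$, a copy of $\Z$ if $j=1$, and a further copy of $\Z$ if $p=2$. The product $h^1\otimes h^1\to h^2=\F_2$ is a perfect pairing, and $h^1$ has dimension $2$ for odd $p$ and $3$ for $p=2$. The class $\rho$ is nonzero exactly when $q\equiv3$, and $\rho^2\neq0$ exactly when $p=2$.
\item Over $\R$, we have $h^*=\F_2[\rho]$ and $H^{**}=\Z[\tau^2,\rho]/(2\rho)$.
\item Over $\Q$, restriction to $\R$ is onto, except that $H^{0,j}=0$ for $j>0$. Its kernel, indicated by a subscript $+$, lies in degrees $1$ and $2$. The group $h^1_+$ has the primes as a basis, and tame symbols give $h^2_+=\bigoplus_p\F_2$. Moreover $H_+^{2,j}=\hsum_pB_p^{j-1}$ and
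\[H^{1,1}_+=\Z\oplus\hsum_p\Z,\qquad H_+^{1,j}=\Z\ \ (j\ge3\text{ odd}),\qquad H_+^{1,j}=B_3^j\ \ (j\text{ even}).\]
\end{enumerate}

\subsection{Steenrod operations and extensions}

The Steenrod algebra is free over $h^{**}$ on the admissible monomials \cite{V1,V3,HKO}. Put $Q=Sq^2+\rho Sq^1$. The Cartan formula gives
\begin{gather*}
Q(xy)=Q(x)y+xQ(y)+\tau\,Sq^1x\,Sq^1y,\qquad \tau Qx=Sq^2(\tau x),\\
Sq^1\tau^j=j\rho\tau^{j-1},\qquad Q\tau^j=\omega_j\tau^{j-1},\quad\text{where }\omega_j=\tbinom{j+1}2\rho^2.
\end{gather*}
Both $Sq^1$ and $Q$ are $h^*$-linear.

On the cohomology of a space, $Sq^2$ is zero in bidegree $(1,1)$ and is the square in bidegree $(2,1)$ \cite[\S9]{V1}. Applying this to $\mathbb{CP}^2$ shows that $Q$ is nonzero on the bottom class of the cone on $\et$. Applying it to $S^1\cup_{2^t}e^2$ shows that $Q$ kills the basis $e_0,e_1$ of the cohomology of the Moore spectrum $S/2^t$. Here $Sq^1e_0=e_1$ if $t=1$.

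Write $\delta$ for the integral Bockstein. An operation from mod $2$ to integral cohomology is killed by $2$. It is therefore determined by its mod $2$ reduction, which is annihilated on the left by $Sq^1$.

We solve all extension problems with the following form of the axiom TR3.

\begin{lem}\label{ext}
Let $X'\xrightarrow{\iota}X\to X''\xrightarrow{\kappa}\Sigma X'$ be a cofiber sequence. Let $\bar x\colon S^{s,w}/2^t\to X''$ extend a class $x$ with $\kappa x=0$. Then $\kappa\bar x$ factors through the top cell, by a class $y\in\pi_{s,w}X'$ which is well defined modulo $2^t$. For any such $y$, the class $x$ has a lift $\tilde x$ with $2^t\tilde x=\pm\iota y$.
\end{lem}

\section{The $k$-invariants and the Adams operation}\label{S3}

In this section we test maps between layers on the class $\et$. Let $f\colon S^{1,0}/2\to kq$ be an extension of $\et$ which factors through the sphere spectrum. It lifts to $\kq1$, and we call the lift $f$ as well.

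\begin{prop}\label{kinv}
The classes $\et$ and $\eta\et$ are detected by $1\in h^{0,0}$ in $A_1$ and $A_2$, respectively. The $k$-invariants $\kappa_0\colon A_0\to\Sigma A_1$, $\kappa_1\colon A_1\to\Sigma A_2$, and $\kappa_2\colon A_2\to\Sigma A_4$ satisfy
\[\tau\kappa_0=Q\circ\mathrm{pr},\qquad\kappa_1=Q,\qquad\kappa_2=\delta Q,\]
where $\mathrm{pr}\colon H\tilde\Z\to H\Z/2$ is the projection.
\end{prop}

\begin{proof}
First work over $\bar F$. The layers give $G_{3,1}=G_{3,2}=0$, while the groups $G_{1,0}=\Z/2$, $G_{2,1}=\Z/2$, and $G_{4,2}=\Z$ come from $A_1$, $A_2$, and $A_4$. The value of $G_{1,0}$ is the same before completion, and there $\et$ maps to $-1\in K_1(\bar F)$. So $\et$ generates $G_{1,0}$.

Since $\pi_{**}kgl=\Z[\tau,v_1]$, (K3) shows that $\eta\colon G_{1,0}\to G_{2,1}$ is injective. This proves the first claim. It also shows that $\kappa_1\ne0$, since $\eta$ acts trivially on $A_1\vee A_2$. Next, (K3) gives a sequence
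\[0\to G_{4,2}\to\pi_{4,2}kgl\to G_{2,1}\to0,\]
which is not split because its middle term is torsion-free. The cofiber of $\eta$ on $kq[2,4]$ gives the same sequence, so $\kappa_2\ne0$.

Now let $F$ be general. For degree reasons, $\kappa_1=\epsilon Q+aSq^1$ with $\epsilon\in\F_2$ and $a\in h^1$. The map $f$ shows that $\kappa_1e_0=0$, so $a=0$. Restriction to $\bar F$ gives $\epsilon=1$. The reduction of $\kappa_2$ is a combination of $Sq^3=Sq^1Q$ and $Sq^2Sq^1$. It is nonzero and annihilated by $Sq^1$, so $\kappa_2=\delta Q$.

The stages $\kq0$, $\kq1$, $\kq2$ are the $(0,0)$-, $(1,0)$-, and $(2,1)$-suspensions of very effective spectra. Their bottom layers are the same suspensions of objects in the heart of the effective homotopy $t$-structure. Hence multiplication by $\et$ lifts uniquely to maps
\[\Sigma\kq0\to\kq1,\qquad\Sigma\kq1\to\kq2,\qquad\Sigma\kq2\to\kq4.\]
The induced map $\Sigma A_0\to A_1$ is determined by its value on the unit, so it is $\mathrm{pr}$. The induced map $\Sigma A_1\to A_2$ is $\epsilon'\tau$ for some $\epsilon'\in\F_2$. Therefore $\epsilon'\tau\kappa_0=Q\circ\mathrm{pr}$. The right side is nonzero on the cone on $\et$, over which the unit of $H\tilde\Z$ extends. So $\epsilon'=1$.
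\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The segment $kq[1,2]$ is killed by $4$. So multiplication by $4$ on $\kq1$ lifts to a map $\gamma\colon\kq1\to\kq4$, and $\varphi-2\gamma$ is a lift of $\psi^3-9$. We must show that the composite
\[\theta\colon\kq1\xrightarrow{\varphi-2\gamma}\kq4\to A_4\]
is null.

We first observe that $\theta f=0$. Indeed, $\varphi f=0$, because $f$ factors through the unit and $\pi_{0,0}\kq4=0$. The contribution of $2\gamma$ vanishes because $[S^{1,0}/2,A_4]$ is killed by $2$. We now go through the layers in turn.

\emph{The layer $A_4$.} Since $\kq8$ is $4$-effective, $[\kq4,A_4]=[A_4,A_4]=\Z$, and this group is detected on $\pi_{4,2}$. The group $\pi_{4,2}\kq4=G_{4,2}=\Z$ injects into $\pi_{4,2}KGL$, as we saw over $\bar F$. There $\psi^3=9$. So $\theta$ vanishes on $\kq4$, and it factors through $kq[1,2]$.

\emph{The layer $A_2$.} The restriction of $\theta$ to $A_2$ reduces to an operation of bidegree $(2,1)$ annihilated by $Sq^1$. This is $aSq^1$ for some $a\in h^1$. By Proposition~\ref{kinv}, $\eta f$ lifts to $\kq2$ and has image $e_0$ in $A_2$. Since $\theta\circ\eta f=0$, we get $ae_1=0$, so $a=0$. Thus $\theta$ factors through $A_1$.

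\emph{The layer $A_1$.} The resulting map reduces to an operation of bidegree $(3,2)$. Such an operation has the form
\[bSq^1+aSq^2+\epsilon\tau Sq^3+\epsilon'\tau Sq^2Sq^1,\qquad b\in h^2,\ a\in h^1,\ \epsilon,\epsilon'\in\F_2.\]
It is annihilated by $Sq^1$ exactly when $\epsilon'=0$ and $a=\epsilon\rho$. In that case it equals $b'Sq^1+\epsilon Sq^1\tau Q$, where $b'=b+\epsilon\rho^2$. The map $\delta\tau Q=\delta\tau\kappa_1$ vanishes on $kq[1,2]$, so we may subtract it and assume that $\epsilon=0$. Then $\theta f=0$ gives $b'e_1=0$. Hence $\theta=0$.
\end{proof}

\begin{cor}\label{scalar}
Let $(s,w)$ be in the main range, and let $g$ be a map to $kq$ from $S^{s,w}$ or $S^{s,w}/2^t$. Then $(\psi^3-9^i)g$ lifts to $\kq{4i+4}$. In particular, $(\psi^3-9^i)x$ is high for all $x\in G_{s,w}$.
\end{cor}

\begin{proof}
The layers below $A_{8k}$ have no homotopy in bidegrees $(s,w)$ and $(s+1,w)$. Neither does $A_{8k}$ if $r\ge1$. So $g=\beta^kg'$, where $g'$ lifts to $\kq1$ if $r\ge1$. Put $i'=i-2k$, which is $0$ for $r\le0$ and $1$ for $r\ge1$. By (K2) and Theorem~\ref{B}, the map $(\psi^3-9^{i'})g'$ lifts to $\kq{4i'+4}$.

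Now $\psi^3g=\beta^ku^k\psi^3g'$, and $u^k-81^k$ is a multiple of $4\eta$. So it remains to lift $4\eta g'$ to $\kq{4i'+4}$. Suppose that $r\le0$. The cells of the source of $g'$ have positive coweight. There $A_0$ agrees with $H\Z$, on which $\eta$ is null. So $\eta g'$ lifts to $\kq1$, and $4\eta g'$ lifts to $\kq4$. If $r\ge1$, then $4g'$ lifts to $\kq4$, and $\eta$ is null on $A_4$.
\end{proof}

\section{The coefficients of $kq$}\label{S4}

In this section we run the spectral sequence of the tower. It is finite in each bidegree, since $\kq{8k}$ has no homotopy in coweights below $4k$. In particular, $G_{s,w}=0$ for $c<0$. The differentials $\kappa_0$ and $\kappa_1$ raise degree by two, and all others raise it by at least three.

In the Witt range, the layers contribute only when $c=4m$, and then only $A_{8m}$ contributes. No differential can enter or leave this group. Its classes are $\beta^m$ times classes from the sphere, so
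\begin{equation}\label{witt}
G_{s,w}=K^{MW}_{s-2w}(F)\cdot\beta^m,\qquad\psi^3=u^m.
\end{equation}
All classes of negative degree lie in the Witt range.

In the main range, the layers $A_{8k}$, $A_{8k+1}$, $A_{8k+2}$, $A_{8k+4}$ contribute
\[H^{-r,j},\qquad h^{1-r,j},\qquad h^{2-r,j+1},\qquad H^{4-r,j+2}.\]
Earlier layers contribute nothing, and later ones contribute only high elements. In the next lemma we suppress powers of $\tau$.

\begin{lem}\label{four}
In the main range, let $\tilde x\in G_{s,w}$ be detected by $x$. The following relations hold in the layer after that of $x$.
\begin{enumerate}
\item[(a)] If $r=-1$ and $x\in H^{1,j}$ has order $2^t>1$, then $2^t\tilde x=\omega_j$.
\item[(b)] If $r=0$ and $x\in h^1$, then $2\tilde x=(j+1)\rho x$.
\item[(c)] If $r=1$ and $x=1\in h^0$, then $2\tilde x=j\rho$.
\item[(d)] If $r=2$ and $x=1\in h^0$, then $2\tilde x=\omega_j$ in $H^{2,j+2}/2\subset h^2$.
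\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{ext} to the two-layer segment. We must find the coefficient of $e_1$ in the value of the $k$-invariant on $\bar x$.

In (a), $\bar x$ corresponds to a class of order $2^t$ in $H^{0,j}(F;\Z/2^t)$, so it reduces to $xe_0+\tau^je_1$. Since $Sq^1x=0$, the coefficient of $e_1$ in $Q\bar x$ is $Q\tau^j$.

In the other cases we take $\bar x=xe_0$, so that $Q\bar x=(Qx)e_0+(\tau Sq^1x)e_1$. In (b) and (c), the class $x$ is $\tau^{j-1}$, respectively $\tau^j$, times an element of $h^*$, and the formulas follow. In (d), $x=\tau^{j+1}$, and the coefficient of $e_1$ in $Sq^1Q\bar x$ is $Qx+\rho Sq^1x=\omega_j\tau^j$.
\end{proof}

\subsection{Algebraically closed fields, finite fields, and $\Q_p$}

\begin{prop}\label{nonreal}
Let $F$ be nonreal. Then $G_{s,w}$ is given by Tables~\ref{T1} and~\ref{T2}, it has no nonzero high elements, and $\psi^3$ acts on it by $9^i$.
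\end{prop}

\begin{proof}
There are no classes of degree greater than two. So the only possible differentials are $\kappa_0$ and $\kappa_1$ on classes of degree zero. The first has zero source or zero target. The second sends $\tau^j$ to $\omega_j\tau^{j-1}$, which is nonzero only for $F=\Q_2$ and $j\equiv1,2$. Lemma~\ref{four} resolves all extensions and gives Table~\ref{T1}. Corollary~\ref{scalar} gives the action of $\psi^3$.

Table~\ref{T2} is \eqref{witt}, with the classical values of the Witt rings \cite{Lam}. We have $u=81$, because $4\rho\eta\in I^3=0$. If $s\le8m$, then $81^m=9^i$. Otherwise the group is $W(F)$, which is killed by $8$, and both scalars act trivially.
\end{proof}

\subsection{$\R$}

Let $\Lambda=\{(a,b)\in\Z^2:a\equiv b\bmod2\}$.

\begin{prop}\label{real}
Over $\R$, the only nonzero differentials are $\kappa_0$, $\kappa_1$, and $\kappa_2$. The nonzero groups are as follows.
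\begin{enumerate}
\item Let $c=4m\ge0$. If $s=4i$ with $0\le i\le2m$, then $G_{s,w}=\Lambda$ and $\psi^3(a,b)=(9^ia,9^mb)$. Here $a$ is the image in the layer $A_s$, or the rank if $i=2m$. For all other $s$, we have $G_{s,w}=\Z$ and $\psi^3=9^m$.
\item Let $c\equiv1,2$, in the main range. There are no nonzero high elements, $\psi^3=9^i$, and the groups are
\[
\begin{array}{c|ccccc}
&r=0&r=1&r=2&r=3&r=4\\\hline
c\equiv1&\F_2&\F_2^2&\F_2&0&0\\
c\equiv2&\Z&\F_2&\F_2^2&\F_2&\Z
\end{array}
\]
\end{enumerate}
\end{prop}

\begin{proof}
On a monomial $\tau^e\rho^a$, the maps $\kappa_0$, $\kappa_1$, $\kappa_2$ are nonzero exactly when $e\equiv2$, when $e\equiv1,2$, and when $e\equiv2$, respectively. Their values are then $\tau^{e-2}\rho^{a+2}$, $\tau^{e-1}\rho^{a+2}$, and $\tau^{e-2}\rho^{a+3}$. What remains is listed below, where now $e\equiv0$ and $a\ge0$ is arbitrary. For $e=0$, the first entry stands for $K_*^{MW}(\R)$.
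\[
\begin{array}{c|ccc}
&c\equiv0&c\equiv1&c\equiv2\\\hline
A_{8k}&\tau^e\rho^a&&2\tau^{e+2}\\
A_{8k+1}&\tau^{e+3}\rho^a&\tau^e\{1,\rho\}&\\
A_{8k+2}&\tau^{e+3}\rho^a&\tau^e\{1,\rho\}&\tau^{e+1}\{1,\rho\}\\
A_{8k+4}&\tau^{e+2}\rho^a&&\tau^e\{1,\rho,\rho^2\}
\end{array}
\]
Any further differential has target of degree at least three. That target has $c\equiv0$, and $\rho$ acts injectively on it. The source has $c\equiv1$ and is $\rho$-power torsion. So the differential vanishes.

The two groups of order four in (2) have $j\equiv0$, so they are elementary by Lemma~\ref{four}(c) and (d). Corollary~\ref{scalar} completes the proof of (2).

For (1), invert $\rho$. Only the coweights $4m$ remain. In each we get a group $M_m$, filtered with one quotient $\Z/2$ for each layer below $A_{8m}$ and with last term $\Z$. We claim that $M_m\cong\Z$.

With $\rho$ inverted, $\eta=-2\rho^{-1}$. Since $M_0=\Z$ is torsion-free, (K3) shows that $\pi_{**}kgl[\rho^{-1}]$ vanishes in coweight one. Hence $v_1$ acts by zero on this ring, which therefore embeds in $\pi_{**}H\Z[\rho^{-1}]=\F_2[\tau^2,\rho^{\pm1}]$. By (K3) again, $M_m/2$ has at most two elements. This proves the claim. As $M_m$ contains $\beta^m\neq0$ and $\mathsf h$ acts by zero, $\psi^3$ acts on $M_m$ by $9^m$.

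The map $G_{s,w}\to M_m$ is injective on the associated graded unless $s=4i$ with $0\le i\le2m$. This gives the cyclic cases. If $i=2m$, the group is $GW(\R)=\Lambda$, and $u$ has rank $81$ and signature $9$.

Finally, suppose that $0\le i<2m$. The group $G_{s,w}$ maps onto $\pi_{s,w}A_s=\Z$. The kernel of this map is carried isomorphically onto a subgroup of index two in the image of $G_{s,w}\to M_m$. That image is a copy of $\Z$, so the two maps together identify $G_{s,w}$ with $\Lambda$. By Corollary~\ref{scalar}, $\psi^3$ acts on the first coordinate by $9^i$.
\end{proof}

\subsection{$\Q$}

Let $G^+$ be the kernel of the restriction map $G^\Q\to G^\R$.

\begin{prop}\label{rat}
Over $\Q$, the only nonzero differentials are $\kappa_0$, $\kappa_1$, and $\kappa_2$. There is a $\psi^3$-stable decomposition $G^\Q=G^+\oplus G^\rho$ with the following properties.
\begin{enumerate}
\item $G^+_{s,w}$ is given by Table~\ref{T3}, and $\psi^3$ acts on it by $9^i$.
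\item $G^\rho_{s,w}$ contains the high elements. It maps isomorphically onto $G^\R_{s,w}$, unless $s=4i\ge0$ and $w<2i$ is even. In that case it is zero if $w\equiv2$, and it maps isomorphically onto $\Z\cdot(0,2)\subset\Lambda$ if $w\equiv0$.
\end{enumerate}
\end{prop}

\begin{proof}
The homotopy of the layers splits as $E^+\oplus E^\rho$. Here $E^+$ is the kernel of restriction to $\R$, and $E^\rho$ is spanned by the monomials in $\tau$ and $\rho$ that exist over $\Q$. In an integral layer, $\tau^e\rho^a$ with $a>0$ means $\delta(\tau^{e+1}\rho^{a-1})$. In $K^{MW}_*$ we take the subring generated by $\rho$ and $\eta$. Restriction embeds $E^\rho$ in the real groups, and misses only the summands $\Z\tau^e$, $e>0$, of the integral layers.

Restriction is an isomorphism in degrees at least three, so all differentials vanish on $E^+$. On $E^\rho$, the maps $\kappa_0$, $\kappa_1$, $\kappa_2$ are given by the real formulas. The missing summands have one effect: for $j\equiv2$, the class $\rho^2\tau^{j-2}$ in $A_{8k+1}$ is no longer hit. Call it the \emph{extra class}. The remaining differentials have targets of degree at least three, so they vanish by comparison with $\R$.

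In the Witt range take $G^\rho=E^\rho$, and for $s\le-4$ take $G^\rho=G^\Q$. In the main range, consider the surviving classes of $E^\rho$ other than the extra class. On these classes, the relations of Lemma~\ref{four} involve only powers of $\rho$. In case (d) we adjust $\tilde x$ so that the relation holds in $H^{2,j+2}$ itself. Thus representatives of these classes generate, together with the high elements, a subgroup $G^\rho$ whose associated graded consists of exactly these classes. This subgroup injects into $G^\R$, with the image stated in (2).

The real classes that $G^\rho$ misses lie in the lowest filtration and are not in the image of $G^\Q$. So $G^\Q=G^+\oplus G^\rho$, and the associated graded of $G^+$ consists of $E^+$ and the extra class. Lemma~\ref{four}(a) and (b) now give Table~\ref{T3}. For (b) we use that $\{-1,2\}=0$, and that $\{-1,p\}$ is the $p$-th basis element of $h^2_+$ if $p\equiv3$ and is zero if $p\equiv1$.

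The subgroup $G^+$ is $\psi^3$-stable by naturality, and it has no nonzero high elements. In the main range, Corollary~\ref{scalar} therefore shows that $\psi^3=9^i$ on $G^+$ and that $G^\rho$ is stable. In the Witt range, $u$ preserves $G^\rho$. Moreover $4\eta G^+=0$, since the torsion of $W(\Q)$ is killed by $4$. So $u=81$ on $G^+$, and we conclude as in Proposition~\ref{nonreal}.
\end{proof}

\section{The coefficients of $L$}\label{S5}

In this section we prove Theorem~\ref{A}. Let $K$ and $C$ be the kernel of $\psi^3-1$ on $G_{s,w}$ and its cokernel on $G_{s+1,w}$. There is an exact sequence
\begin{equation}\label{ses}
0\to C\xrightarrow{\iota}\pi_{s,w}L\to K\to0.
\end{equation}
By Section~\ref{S4}, $K$ is the derived completion of a sum of cyclic groups, and $\pi_{s,w}L$ is derived complete. So \eqref{ses} splits as soon as each cyclic generator of finite order has a lift of the same order.

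\subsection{The obstruction to splitting}

\begin{lem}\label{obs}
Every $x\in K$ of order $2^t$ has an extension $\bar x\colon S^{s,w}/2^t\to kq$ such that $(\psi^3-1)\bar x$ is given on the top cell by a high element $y\in G_{s+1,w}$.
\end{lem}

\begin{proof}
The identity of $S/2^t$ has order $2^{\max(t,2)}$. So any multiple of $4$ in $\Z$ which kills $x$ also kills $\bar x$. Torsion occurs only in the main range and the Witt range.

\emph{The main range.} We have $\psi^3x=9^ix$ by Section~\ref{S4}, so $9^i-1$ kills $x$ and $\bar x$. By Corollary~\ref{scalar}, $(\psi^3-1)\bar x$ is then null in $P=kq/\kq{4i+4}$. So $y$ becomes divisible by $2^t$ in $\pi_{s+1,w}P$.

The only differential that can leave $P$ is $\kappa_2$, when $i$ is even. Hence $\pi_{s+1,w}P$ is generated by the image of $G_{s+1,w}$ and, for even $i$, the image of $\pi_{s+1,w}A_{4i+2}$. The latter is killed by $2$. We may therefore change $y$ by an element of $2^tG_{s+1,w}$ so that it vanishes in $P$. It is then high.

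\emph{The Witt range.} Write $x=\beta^mx'$, and choose an extension $\bar x'$ of $x'$ through the sphere spectrum. Then $\bar x=\beta^m\bar x'$ satisfies $\psi^3\bar x=u^m\bar x$. We claim that $4\rho\eta\bar x'=0$. For nonreal $F$ we have $4\rho\eta=0$, and over $\R$ there is no torsion. Over $\Q$ we have $t\le2$, and so $4\bar x'=0$, unless $x'\in K_2^{MW}$. In that case $\rho^3\bar x'=0$, since $G_{-5,-5}$ is torsion-free and $G_{-4,-5}=0$. As $4\rho\eta=(\rho\eta)^3$, the claim follows. Thus $(\psi^3-1)\bar x=(81^m-1)\bar x=0$.
\end{proof}

By Lemma~\ref{ext}, $x$ has a lift $\tilde x\in\pi_{s,w}L$ with $2^t\tilde x=\pm\iota y$. The group $G_{s+1,w}$ has nonzero high elements only if $F$ is $\R$ or $\Q$ and $c\equiv3$. Over $\R$, the group $G_{s,w}$ vanishes when $c\equiv3$. Therefore \emph{the sequence \eqref{ses} splits, except possibly when $F=\Q$ and $c\equiv3$.}

\subsection{Algebraically closed fields, finite fields, and $\Q_p$}

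By Proposition~\ref{nonreal}, $\psi^3-1$ is multiplication by $N_s$ in stem $s$. This proves Theorem~\ref{A} for nonreal fields. For example, in the main range over $\F_q$,
\[\pi_{8k-2,w}L\cong B_q^j/(81^k-1),\qquad\pi_{8k+2,w}L\cong\Z/2\oplus B_q^{j+2}/8.\]

\subsection{$\R$}\label{LR}

Consider the group with generators $v,g$ and relations $2^av=\lambda g$ and $2^bg=0$. By Smith normal form, it is $D(a,b)$ provided that
\begin{equation}\label{smith}
a=b\le\nu(\lambda),\qquad\text{or}\qquad a\ne b\ \text{ and }\ \nu(\lambda)=\min(a,b)-1.
\end{equation}
In the basis $v=(1,1)$, $g=(0,2)$ of $\Lambda$, we have
\begin{equation}\label{matrix}
(\psi^3-1)(a,b)=(9^i-1)a\cdot v+\tfrac12\big((9^m-1)b-(9^i-1)a\big)\cdot g.
\end{equation}
So the cokernel of $\psi^3-1$ on $\Lambda$ is $D(\nu(i)+3,\nu(m)+3)$. Proposition~\ref{real} now gives the following answer.

For $c<-1$ the groups vanish. For $c=4m-1\ge-1$,
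\[
\pi^\R_{s,w}L\cong\begin{cases}D(\nu(i)+3,\nu(m)+3)&\text{if }s=4i-1\text{ with }0\le i\le2m,\\ \Z/(9^m-1)&\text{otherwise.}\end{cases}
\]
For $c\equiv0,1,2$, the group $\pi_{s,w}^\R L$ is the sum of whichever of the following apply:
\begin{itemize}
\item $K_{-s}^{MW}(\R)$ if $c=0$, which is $\Z^2$ for $s=0$ and $\Z$ otherwise;
\item $\Z$ if $s=0$ and $c>0$ is even;
\item the entry below, if $0\le4k\le c$ and $-1\le r\le3$.
\end{itemize}
\[
\begin{array}{c|ccccc}
&r=-1&r=0&r=1&r=2&r=3\\\hline
c\equiv0&\F_2&\F_2^2&\F_2&0&0\\
c\equiv1&\Z/(81^k-1)&\F_2^2&\F_2^4&\F_2^2&\Z/8\\
c\equiv2&0&0&\F_2&\F_2^2&\F_2
\end{array}
\]

\subsection{$\Q$}\label{LQ}

It remains to analyze \eqref{ses} for $c=4m-1$. Let $x$, $\bar x$, and $y$ be as in Lemma~\ref{obs}, so that $y\in G^\rho_{s+1,w}$. Since $G^\R_{s,w}=0$, the restriction of $\bar x$ to $\R$ is given by a class $z\in G^\R_{s+1,w}$ on the top cell. Hence
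\begin{equation}\label{cong}
y\equiv(\psi^3-1)z\pmod{2^tG^\R_{s+1,w}}.
\end{equation}
If $G^\rho_{s+1,w}=G^\R_{s+1,w}$, this says that $y$ is divisible by $2^t$ in $C$. We can then correct $\tilde x$ to have order $2^t$, and \eqref{ses} splits.

Otherwise $s=4i-1$ with $0\le i<2m$, and $G^\rho_{s+1,w}$ is the summand $\Z g$ of $\Lambda$. It contributes $\Z/2^n$ to $C$, where $n=\nu(m)+3$. By Table~\ref{T3}, $K$ is the sum of the cyclic group $B_3^{2i-w}[N_s]$ and, for even $i$, the elementary group $h^2_+$. If $x\in h_+^2$, then \eqref{matrix} and \eqref{cong} show that $y$ is divisible by $2$. So $h_+^2$ splits off.

Now let $x$ generate the cyclic group. As $2i-w=4m-2i$, its order is $2^t$ with
\[t=\min(\nu(i)+3,\nu(4m-2i)+2)=\min(\nu(i)+3,\nu(m)+4).\]
The map $\bar x$ lifts to $\kq{4i}$. Its image in $A_{4i}$ is a class of order $2^t$ in $H^{0,2i-w}(\Q;\Z/2^t)$, and this class still has order $2^t$ over $\R$. So $z=(a,b)$ with $a$ odd, and hence $b$ odd. By \eqref{matrix} and \eqref{cong}, we may take
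\[y=\tfrac12\big((9^m-1)b-(9^i-1)a\big)\cdot g.\]
This coefficient satisfies \eqref{smith} for the pair $(t,n)$. So $\tilde x$ and $\iota g$ generate a summand $D(t,n)$, and the rest of \eqref{ses} splits.

Combining this with Proposition~\ref{rat}, we obtain
\[\pi^\Q_{s,w}L\cong G^+_{s,w}[N_s]\oplus G^+_{s+1,w}/N_{s+1}\oplus\pi^\R_{s,w}L,\]
subject to the following changes when $w$ is even.
\begin{itemize}
\item If $s=0$ and $w<0$, omit the summand $\Z$ of $\pi^\R_{s,w}L$.
\item If $s=4i-1$ with $i\ge0$ and $w<2i$, omit $\pi^\R_{s,w}L$. If in addition $w\equiv0$, replace the summand $B_3^{2i-w}[N_s]=\Z/2^t$ by $D(t,n)$.
\end{itemize}
When $N\ne0$, the kernel and cokernel of $N$ on the completed sums in $G^+$ can be computed one summand at a time. This completes the proof of Theorem~\ref{A}.

\appendix
\section{Tables}\label{App}

The groups $B_q^j$, $H^{a,j}$, and $H_+^{1,j}$ are given in Section~\ref{coh}. We write $V_q^j$ for $\Z/4$ if $q^j\equiv3$, and for $\F_2^2$ otherwise. Groups not covered by the tables are zero.

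\begin{table}[ht]
\caption{$G_{s,w}$ for nonreal fields in the main range $0\le4k<c$.}\label{T1}
\small
\begin{tabular}{rccccc}
\toprule
$r$&$\bar F$&$\F_q$&$\Q_p$, $p$ odd&$\Q_2$, $j\equiv0,3$&$\Q_2$, $j\equiv1,2$\\
\midrule
$-2$&$0$&$0$&$B_p^{j-1}$&$B_3^{j-1}$&$B_3^{j-1}$\\
$-1$&$0$&$B_q^j$&$B_p^j\oplus\F_2$&$\Z\oplus B_3^j\oplus\F_2$&$\Z\oplus\Z/2(3^j-1)$\\
$0$&$\Z$&$\F_2$&$V_p^{j-1}\oplus\F_2$&$V_3^{j-1}\oplus\F_2^2$&$\F_2^3$\\
$1$&$\F_2$&$V_q^j$&$V_p^j\oplus\F_2$&$V_3^j\oplus\F_2^2$&$\F_2^3$\\
$2$&$\F_2$&$\F_2$&$B_p^{j+1}\oplus\F_2$&$B_3^{j+1}\oplus\F_2$&$\Z/2(3^{j+1}-1)$\\
$3$&\multicolumn{5}{c}{$H^{1,j+2}$ for every field}\\
$4$&\multicolumn{5}{c}{$H^{0,j+2}$ for every field}\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{$G_{s,w}=K^{MW}_{s-2w}(F)$ for nonreal fields in the Witt range, with $c\equiv0$.}\label{T2}
\small
\begin{tabular}{rcccc}
\toprule
$s-2w$&$\bar F$&$\F_q$&$\Q_p$, $p$ odd&$\Q_2$\\
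\midrule
$<0$&$\F_2$&$V_q^1$&$V_p^1\oplus V_p^1$&$\Z/8\oplus\F_2^2$\\
$0$&$\Z$&$\Z\oplus\F_2$&$\Z\oplus V_p^1\oplus\F_2$&$\Z\oplus\Z/4\oplus\F_2^2$\\
$1$&$0$&$B_q^1$&$\Z\oplus B_p^1\oplus\F_2$&$\Z^2\oplus\Z/4$\\
$2$&$0$&$0$&$B_p^1$&$\F_2$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{$G^+_{s,w}$ in the main range (left) and in the Witt range with $c\equiv0$ (right).}\label{T3}
\small
\begin{tabular}[t]{rl}
\toprule
$r$&$G^+_{s,w}$\\
\midrule
$-2$&$\hsum_pB_p^{j-1}$\\
$-1$&$H_+^{1,j}\oplus h^2_+$ if $j\not\equiv2$\\
&$\Z/2(3^j-1)\oplus h^2_+$ if $j\equiv2$\\
$0$&$\F_2\oplus\bigoplus_pV_p^{j-1}$\\
$1$&$\F_2\oplus\bigoplus_p\F_2$\\
$2$&$\hsum_pB_p^{j+1}$\\
$3$&$H_+^{1,j+2}$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}[t]{rl}
\toprule
$s-2w$&$G^+_{s,w}$\\
\midrule
$\le0$&$\F_2\oplus\bigoplus_pV_p^1$\\
$1$&$H_+^{1,1}\oplus h^2_+$\\
$2$&$\hsum_pB_p^1$\\
\bottomrule
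\end{tabular}
\end{table}

\clearpage
\end{document}
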